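\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}

\title{Muchnik's theorem with linear hash functions\\ of linear circuit size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of An.~Muchnik, a word $A$ of length $n$ has, for every
condition $B$, a nearly shortest conditional description that is simple
relative to $A$. The description is a hash value of $A$, and the hash
function comes from a family of polynomial size. Muchnik asked whether these
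functions can be computed efficiently. Musatov achieved polynomial time with
polylogarithmic precision. Bauwens, Makhlin, Vereshchagin and Zimand restored
logarithmic precision, and Teutsch reduced the advice of the decoder to a
constant.

We bring the cost of a hash function down from polynomial to linear, with no
loss of precision. The functions can be taken to be linear maps over $\F$,
computed by explicit circuits of size $O(n)$ and depth $O(\log n)$. Both
bounds are optimal, even among arbitrary Boolean circuits. With affine maps
of the same cost, the decoder needs only $O(1)$ bits of advice.
\end{abstract}

\section{Introduction}

We begin with an informal account of the problem, the earlier results and our
method.

\subsection{The notion of a linear circuit}

We identify binary words of length $n$ with vectors in $\F^n$. A \emph{linear
circuit} is an acyclic directed graph with in- and out-degrees at most two.
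Some sources are inputs and some sinks are outputs. Every node other than an
input holds the sum modulo $2$ of its predecessors. The \emph{size} is the
number of nodes and the \emph{depth} is the length of a longest path.
Reversing the edges gives a circuit for the transposed matrix. A matrix is
\emph{sparse} if it has $O(1)$ ones in each row and column. Sparse matrices
have circuits of linear size and constant depth.

\subsection{Conditional coding and Muchnik's theorem}

Let $C(A|B)$ be the plain Kolmogorov complexity of $A$ given $B$. A sender who
knows $A$ needs about $C(A|B)$ bits to pass it to a receiver who knows $B$.
Muchnik showed that the sender needs almost no information about $B$ to do so.

\begin{theorem}[\cite{muchnik}]
For every word $A$ of length $n$ and every word $B$ there is a word $X$ of
length $C(A|B)$ with $C(X|A)=O(\log n)$ and $C(A|B,X)=O(\log n)$.
\end{theorem}

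In the original proof $X=f(A)$, where $f$ belongs to a family obtained by the
probabilistic method. Musatov~\cite{musatov} (see also~\cite{mrs}) replaced
this family by an explicit extractor. Then $f$ is computable in polynomial
time, but the terms $O(\log n)$ grow to $O(\log^{2+\eps}n)$. Bauwens, Makhlin,
Vereshchagin and Zimand~\cite{bmvz} obtained polynomial time with precision
$O(\log n)$. Teutsch~\cite{teutsch} obtained in addition $C(A|B,X)=O(1)$, and
Zimand~\cite{zimand} reduced the size of the family.

The last three papers rely on the disperser of~\cite{tuz}. It is not linear,
since one part of the input supplies the seed for another part. The
linear extractor of~\cite{rrv} needs a seed of length $O(\log^3n)$ to extract
all the entropy. As for speed, the hash functions of~\cite{ikos} have circuits
of linear size but seeds of linear length, while the short-seed extractors
of~\cite{dr} run in time $n\log^{O(1)}n$ and extract a constant fraction of
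the entropy. We obtain linearity, linear size and logarithmic precision
together.

\begin{theorem}\label{main}
There is an algorithm that, given $n\geqslant2$ and $k\leqslant n$, prints in
time $\poly(n)$ a list $\LL(n,k)$ of linear circuits $f\colon\F^n\to\F^k$ of
size $O(n)$ and depth $O(\log n)$ with the following property. For every
$A\in\F^n$ and every word $B$ with $C(A|B)\leqslant k$, some $f\in\LL(n,k)$
satisfies
\[
C(A\,|\,B,f(A))=O(\log n).
\]
\end{theorem}

\begin{theorem}\label{constant}
There is an algorithm that, given $n\geqslant2$ and $k\leqslant n$, prints in
time $\poly(n)$ a list of pairs $(f,v)$, where $f\colon\F^n\to\F^k$ is a
linear circuit of size $O(n)$ and depth $O(\log n)$ and $v\in\F^k$, with the
following property. For every $A\in\F^n$ and every word $B$ with $C(A|B)=k$,
some pair satisfies
\[
C(A\,|\,B,f(A)+v)=O(1).
\]
\end{theorem}

The lists have polynomial size, so the sender needs $O(\log n)$ bits of
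advice. The length of $B$ is not restricted. To our knowledge, neither linear
maps nor circuits of linear size were known to give logarithmic precision,
even non-constructively.

\begin{proof}[Idea of the proof]
We change coordinates so that the information in $A$ moves to the first $k$
positions. The basic step adds to one block of coordinates a sparse linear
function of the next block, chosen from a list of constant size. On average
this moves some information to the left. The combination of dimension
expanders with the polynomial Freiman--Ruzsa theorem behind this step is due
to Li and Zhong~\cite{lz}, who used it to build a linear somewhere condenser.
We need a version for all entropy rates, similar to a polarization
step~\cite{arikan}.

Arranging such steps in the manner of sorting and selection
networks~\cite{aks,pippenger} gives precision $n^{3/4}$ at size $O(n\log n)$.
To improve both bounds we build condensers of linear size. They encode a word
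by an erasure code and compress each packet by a constant factor. A compressed
packet behaves no worse than a packet erased with small probability; such
comparisons with an erasure channel are familiar in information
theory~\cite{pw}. The condensers collect the information missing from a
nearly good hash value, and their transposes remove the redundancy from it.
\end{proof}

\subsection{Plan of the text}

Section~\ref{pre} contains the definitions and the known results that we use.
The basic step is analysed in Section~\ref{basic}, the condensers in
Section~\ref{condensers}, and the selection network in Section~\ref{splits}.
Section~\ref{muchnik} proves the two theorems and the optimality of the size
and depth.

\section{Basic definitions and known results}\label{pre}

Logarithms are binary. In the lemmas $N$ is assumed sufficiently large.

\subsection{Rank functions}

We work with prefix complexity $K$, which differs from $C$ by $O(\log N)$ on
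words of length at most $N$. We use its standard properties~\cite{suv}, in
particular the chain rule
\[
K(a,b|z)=K(a|z)+K(b\,|\,a,K(a|z),z)+O(1).
\]

Let $x$ be a word of length at most $N$, and let $z$ be a word, called the
\emph{context}, that contains $N$ and $|x|$. An object is \emph{known} from
$z$ if a program of bounded length computes it from $z$. We view vectors of
$\Omega=\F^{|x|}$ also as linear forms. For a subspace $U\subseteq\Omega$, let
$x_U$ be the list of values on $x$ of the reduced echelon basis of $U$. For
known $U$, the word $x_{U^\perp}$ and the coset $x+U$ determine each other.

\begin{definition}
The \emph{rank functions} of $x$ in the context $z$ are
\[
r(U)=K(x_U|z),\qquad r^*(U)=\dim U+r(U^\perp)-r(\Omega).
\]
The letter $\rho$ denotes either of them, and $\rho(V|U)=\rho(U+V)-\rho(U)$.
In this notation a tuple of forms stands for its span.
\end{definition}

For known subspaces we have
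\begin{equation}\label{meaning}
\begin{aligned}
r(V|U)&=K(x_{U+V}\,|\,x_U,r(U),z)+O(1),\\
r^*(\Omega|U)&=\dim U^\perp-r(U^\perp)+O(1).
\end{aligned}
\end{equation}
Thus $r(\Omega|U)$ is the information about $x$ missing from $x_U$, and
$r^*(\Omega|U)$ is the redundancy of $x_{U^\perp}$.

\begin{claim}\label{rank}
For known subspaces the following hold.
\begin{enumerate}
\item[(a)] $-O(1)\leqslant\rho(V|U)\leqslant\dim(U+V)-\dim U+O(1)$.
\item[(b)] If $U\subseteq U'$, then $\rho(V|U')\leqslant\rho(V|U)+O(\log N)$.
\item[(c)] If two contexts are computed from each other by programs of length
$l\geqslant1$, their rank functions differ by $O(l)$.
\end{enumerate}
\end{claim}
\begin{proof}
Parts (a) and (c) are immediate for $r$, and follow for $r^*$ from its
definition. The basic inequality for complexities gives
$r(U+V)+r(U\cap V)\leqslant r(U)+r(V)+O(\log N)$. The same holds for $r^*$,
since passing to annihilators exchanges sums and intersections. Applying this
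to $U'$ and $U+V$ and using (a) gives (b).
\end{proof}

Most of our subspaces are described by $O(\log N)$ bits besides $z$. By (c),
every inequality for known subspaces holds for them with error $O(\log N)$.
We use this without comment. Errors $O(1)$ matter only for
Lemma~\ref{erasure}.

\subsection{The results we use}

\begin{theorem}[\cite{tv,ggmt}]\label{pfr}
Let $L\geqslant2$, and let $E_1,E_2\subseteq\F^b$ have at most $L\sigma$
elements each. Suppose that some set of at least $\sigma^2/L$ pairs in
$E_1\times E_2$ has at most $L\sigma$ different sums. Then some affine
subspace with at most $L\sigma$ elements contains at least $\sigma/L^{O(1)}$
elements of $E_1$.
\end{theorem}

This is a standard combination. The Balog--Szemer\'edi--Gowers theorem and
Ruzsa's triangle inequality~\cite[Ch.~2]{tv} give $E\subseteq E_1$ with
$|E|\geqslant\sigma/L^{O(1)}$ and $|E+E|\leqslant L^{O(1)}|E|$. By the
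polynomial Freiman--Ruzsa theorem~\cite{ggmt}, $E$ is covered by $L^{O(1)}$
cosets of a subspace with at most $|E|$ elements.

\begin{theorem}[\cite{by}]\label{monotone}
There are constants $d,b_0$ and $\alpha>0$ such that for every
$b\geqslant b_0$ one can construct in time $\poly(b)$ strictly increasing
partial maps $f_1,\dots,f_d$ of $\{1,\dots,b\}$ to itself with
$|\Lambda\cup\bigcup_jf_j(\Lambda)|\geqslant(1+\alpha)|\Lambda|$ whenever
$|\Lambda|\leqslant b/2$.
\end{theorem}

We add the inverse maps to the list and keep the letter $d$. Applying the
theorem to $\Lambda$ or to its complement, we get for every $\Lambda$
\begin{equation}\label{boundary}
\sum_j|f_j(\Lambda)\setminus\Lambda|\geqslant\alpha\min(|\Lambda|,b-|\Lambda|).
\end{equation}

\begin{theorem}[\cite{spielman}]\label{code}
There are a power of two $c$ and a constant $\beta\in(0,1)$ such that for
every power of two $p$ one can construct in time $\poly(p)$ a linear circuit
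$\F^p\to\F^{cp}$ of size $O(p)$ that maps every nonzero word to a word with at
least $\beta cp$ ones.
\end{theorem}

Let $p$ divide $l$. To \emph{encode $l$ bits into $p$ packets}, cut them into
words of length $p$, encode each word, and put the $i$th group of $c$ symbols
of every codeword into packet $i$. Each packet has length $cl/p$. The circuit
has size $O(l)$ and depth $O(p)$. If fewer than $\beta p$ packets are erased,
the input is a linear function of the others.

\section{The basic construction}\label{basic}

\subsection{Projections of sets}

Let $b\geqslant b_0$ be even. Let $D_j$ be the $b\times b$ matrix that sends
the $i$th unit vector to the $f_j(i)$th one, or to zero if $f_j(i)$ is
undefined, and let $D_0=0$. Let $W$ be block diagonal with blocks
$\bigl(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\bigr)$, so that $W^2=I+W$
and $W^3=I$. Define the list
\[
\M=\bigl(D_j+Z:\ 0\leqslant j\leqslant d,\ Z\in\{0,I,W,W^2\}\bigr).
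\]
Its matrices are sparse, and transposition permutes the list.

More generally, a \emph{shape} is a decomposition $b=b_1+\dots+b_l$ into even
parts of size at least $b_0$. Its least part is $b_{\min}$. For a shape we let
$f_j$, $D_j$ and $W$ act on each part separately. The list $\M$ still has
$4(d+1)$ members. Put $\pi_M(a_1,a_2)=a_1+Ma_2$.

\begin{lemma}\label{sets}
Let $0\leqslant h\leqslant2b$, $u=\min(h,2b-h)\leqslant b_{\min}$ and
$L\geqslant2$. Suppose that $S\subseteq\F^b\times\F^b$ satisfies
$|S|\geqslant2^h/L$ and $|\pi_M(S)|\leqslant L2^{h/2}$ for all $M\in\M$. Then
$u=O(\log L)$.
\end{lemma}
\begin{proof}
Put $\sigma=2^{h/2}$. The signs $\lesssim$ and $\gtrsim$ hide factors
$L^{O(1)}$. Turn each $(a_1,a_2)\in S$ into the edge $(W^2a_1,W(a_1+a_2))$ of
a bipartite graph. The sum of its ends is $\pi_W(a_1,a_2)$. So the graph has
$\gtrsim\sigma^2$ edges, $\lesssim\sigma$ vertices and $\lesssim\sigma$ sums.
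Delete the left vertices of degree below half the average. At least half of
the edges remain, and all left degrees are $\gtrsim\sigma$. By
Theorem~\ref{pfr}, a coset $p+V$ of a subspace with $|V|\lesssim\sigma$
contains $\gtrsim\sigma$ left vertices. Keep only their edges, of which there
are $\gtrsim\sigma^2$.

Half of these edges end in right vertices of degree $\gtrsim\sigma$. Each such
vertex $q$ gives $\gtrsim\sigma$ sums in the coset $p+q+V$. Hence these
vertices lie in $\lesssim1$ cosets of $V$, and some pair of cosets contains
$\gtrsim\sigma^2$ edges. It follows that $|V|\gtrsim\sigma$ and that $S$ has
density $\gtrsim1$ in a coset of
\[
\Pi=\{(a_1,a_2):a_1\in WV,\ a_1+a_2\in W^2V\}.
\]
The fibres of a linear map on this coset have equal sizes, so
$|\pi_M(\Pi)|\lesssim|\pi_M(S)|\lesssim\sigma$ for all $M\in\M$.

We have $\pi_{W^2}(a_1,a_2)=Wa_1+W^2(a_1+a_2)$, so $\pi_{W^2}(\Pi)=W^2V+WV$.
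Therefore $Q=WV\cap W^2V$ has dimension $h/2+O(\log L)$. Since
$Q\times Q\subseteq\Pi$, the space $\pi_{D_j}(\Pi)$ contains $Q+D_jQ$. Thus
$\dim(Q+D_jQ)-\dim Q=O(\log L)$.

We finish by the argument of~\cite{ds}. Let $\Lambda$ be the set of positions
of the last ones of nonzero vectors in $Q$. Then $|\Lambda|=\dim Q$. Since
$f_j$ is increasing, the corresponding set for $Q+D_jQ$ contains
$\Lambda\cup f_j(\Lambda)$. Hence
$\sum_j|f_j(\Lambda)\setminus\Lambda|=O(\log L)$. The smaller of $\Lambda$ and
its complement has $u'=u/2+O(\log L)$ elements. If $u'>3u/4$, we are done.
Otherwise this set fills at most $3/4$ of each part of the shape. Applying
\eqref{boundary} in each part gives $\alpha u'/3=O(\log L)$.
\end{proof}

\subsection{From sets to rank functions}

\begin{lemma}\label{words}
There is a constant $\gamma\in(0,1/2)$ with the following property. Let the
shape be known from $y$, let $a\in\F^b\times\F^b$, $h=K(a|y)$ and
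$u=\min(h,2b-h)\leqslant b_{\min}+O(1)$. Then
\[
\E_{M\in\M}K(\pi_M(a)|y)\geqslant h/2+\gamma u-O(1).
\]
\end{lemma}
\begin{proof}
Two matrices in a quadruple with the same $j$ have an invertible difference.
So their two projections determine $a$, and their complexities add up to at
least $h-O(1)$. Any three or four members of a quadruple thus have average
complexity at least $h/2-O(1)$. If the largest complexity is $m=h/2+\delta$,
the average over $\M$ is therefore at least $h/2+\max(\delta,0)/|\M|-O(1)$.

We may assume $u\geqslant2$ and $\delta\leqslant u$. Also
$\delta\geqslant-O(1)$, so $h$ and $m$ are described by $O(\log u)$ bits given
$y$. Given $y$ and $m$ we can enumerate the set
\[
S=\{a':K(\pi_M(a')|y)\leqslant m\text{ for all }M\in\M\},
\]
which contains $a$. If $|S|\leqslant2^{h-i}$ with $i\geqslant1$, describing
$a$ by its index gives $i\leqslant O(\log u+\log i)$. Hence
$|S|\geqslant2^h/u^{O(1)}$, while $|\pi_M(S)|\leqslant2^m$. Apply
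Lemma~\ref{sets}, shifting $h$ by $O(1)$ if necessary. It gives
$u=O(\max(\delta,0)+\log u)$, so $\delta\geqslant\gamma'u-O(1)$ for an
absolute constant $\gamma'>0$.
\end{proof}

\begin{lemma}\label{polar}
Let a shape, a subspace $U$ and two $b$-tuples of forms $a_1,a_2$ be known.
Let $h=\rho(a_1,a_2|U)$ and $u=\min(h,2b-h)\leqslant b_{\min}+O(1)$. Then
\[
\E_{M\in\M}\rho(a_1+Ma_2|U)\geqslant h/2+\gamma u-O(1).
\]
\end{lemma}
The forms need not be independent. For a shape with one part the condition on
$u$ always holds.
\begin{proof}
For $\rho=r$, use \eqref{meaning} and Lemma~\ref{words} with $y=(z,x_U,r(U))$.

Let $\rho=r^*$. Let $U_1$ be spanned by $U,a_1,a_2$, and let $U_M$ be spanned
by $U$ and $a_1+Ma_2$. Put $y=(z,x+U_1,r(U_1^\perp))$. By \eqref{meaning},
every known $V\subseteq U_1$ satisfies
\begin{equation}\label{dual}
K(x+V|y)=\dim(U_1/V)-r^*(U_1|V)+O(1).
\end{equation}
For $v=(v_1,v_2)\in\F^{2b}$ put
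$\varphi(v)=v_1^{\mathsf T}a_1+v_2^{\mathsf T}a_2\in\Omega$. Let $x_0$ be the
first vector of $x+U_1$. The vectors $v$ with $x\in x_0+\varphi(v)+U$ form a
coset of dimension $2b-\dim(U_1/U)$. Choose in it a vector $v$ of largest
complexity given $y$, $x+U$ and $K(x+U|y)$. This complexity equals the
dimension up to $O(1)$. Since $v$ and $y$ determine $x+U$, the chain rule and
\eqref{dual} give $K(v|y)=2b-h+O(1)$.

Given $y$ and $x+U_M$, we know $v$ modulo $\varphi^{-1}(U_M)$. This space has
dimension $2b-\dim(U_1/U_M)$ and contains all pairs $(\xi,M^{\mathsf T}\xi)$.
So $v_2+M^{\mathsf T}v_1$ lies in a known coset of dimension
$b-\dim(U_1/U_M)$. By \eqref{dual},
\[
K(v_2+M^{\mathsf T}v_1|y)\leqslant b-r^*(U_1|U_M)+O(1)=b-h+r^*(U_M|U)+O(1).
\]
By Lemma~\ref{words}, the average of the left side is at least
$b-h/2+\gamma u-O(1)$.
\end{proof}

\subsection{Compressors}

With $c$ and $\beta$ from Theorem~\ref{code}, fix $\eps>0$ such that
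\begin{equation}\label{eps}
\eps\leqslant\frac1{96c},\qquad 2^7\eps^{\beta^2/6}\leqslant1.
\end{equation}

\begin{lemma}\label{compressor}
There are a constant $\theta\in(0,1]$, a finite set of \emph{seeds} $s$, and
for every sufficiently large power of two $m$ sparse $m\times32cm$ matrices
$\Gamma_s$, constructible in polynomial time, with the following property. For
$j=1,\dots,l$, let $a_j$ consist of $m_j$ forms and $a'_j$ of $32cm_j$ forms,
where the $m_j$ are such powers of two. Let these tuples and $U$ be known. If
$h=\rho((a_j,a'_j)_j|U)\leqslant\theta\min_jm_j$, then
\[
\E_s\rho\bigl((a_j+\Gamma_sa'_j)_j\,|\,U\bigr)\geqslant(1-\eps)h-O(1).
\]
The constant in $O(1)$ does not depend on $l$.
\end{lemma}

We call the map $(a,a')\mapsto a+\Gamma_sa'$ a \emph{compressor} of
\emph{width} $m$. A shorter $a'$ is padded with zero forms.

\begin{proof}
Choose a power of two $q$ with
$\bigl(\frac{1-2\gamma}{1+2\gamma}\bigr)^q\leqslant\eps/2$. Put $\theta=1/q$
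and $R=(32c+1)q$. Cut each $(a_j,a'_j)$ into $R$ pieces of length $m_j/q$, and
let block $i$ consist of the $i$th pieces for all $j$. The blocks have a
common shape, and $h\leqslant b_{\min}$.

A \emph{step} chooses $i\in\{1,\dots,R-1\}$ and $M\in\M$, and adds $M$ times
block $i+1$ to block $i$. A seed is a sequence of $J$ uniformly random steps,
where $J$ is a constant. Let $\lambda_i$ be $h$ minus the rank of the first
$i$ blocks given $U$. Then $\lambda_R=0$ and $\lambda_i\leqslant h+O(1)$. A
step at $i$ changes only $\lambda_i$. By Lemma~\ref{polar}, the expected new
value is at most
\[
(\tfrac12-\gamma)\lambda_{i-1}+(\tfrac12+\gamma)\lambda_{i+1}+O(1).
\]
Consider the walk on $\{0,\dots,R\}$ with absorbing ends that moves with
probability $1/(R-1)$, and whose moves go to the right with probability
$1/2+\gamma$. Let $T$ be its transition matrix. By induction, the expected
vector $\lambda$ after $J$ steps is at most $T^J$ times the initial one, plus
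$O(1)$. The walk started at $q$ reaches $0$ with probability at most $\eps/2$.
For large $J$ it is therefore at $R$ after $J$ steps with probability at least
$1-\eps$. Hence $\E\lambda_q\leqslant\eps h+O(1)$.

The steps act on each pair $(a_j,a'_j)$ separately. They turn its first $q$
pieces into $G'a_j+G''a'_j$, where $G'$ and $G''$ are sparse and
$(G'-I)^q=0$. So $\Gamma_s=(G')^{-1}G''$ is sparse, and $a_j+\Gamma_sa'_j$ has
the same span as these pieces.
\end{proof}

\section{Condensers of linear size}\label{condensers}

We say that a circuit has \emph{cost} $t$ if its depth is at most $t$ and a
fixed polynomial-time algorithm prints it from the numerical parameters of the
statement and $t$ bits of advice. The advice may depend on $x$ and on the
context.

\begin{definition}
A \emph{condenser} for $\rho$ of \emph{length} $m$ and \emph{error} $e$ is an
invertible matrix $G$ with at most $m$ selected rows, whose span $U$ satisfies
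$\rho(\Omega|U)\leqslant e$. Its size and cost refer to circuits for both $G$
and $G^{-1}$, and the advice also determines the selected rows.
\end{definition}

\subsection{Networks and erasures}

A \emph{network} with $T$ \emph{slots} is a sequence of \emph{registers}, that
is, tuples of forms. The first is the \emph{source} $w$, of \emph{age} $0$.
Every other register is obtained from earlier ones in one of two ways.
\begin{itemize}
\item By a fixed linear map. Its age is then the largest age of the arguments
($0$ if there are none).
\item By a compressor assigned to a slot $t\in\{1,\dots,T\}$, whose inputs
have age less than $t$. Its age is then $t$.
\end{itemize}
All compressors of slot $t$ use the same seed $s_t$. Some registers form the
\emph{output}.

Given a set $E$ of \emph{bad} slots, we decode backwards. \emph{Closing} means
marking every register that lies in the span of the marked ones for all values
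of the seeds. First mark the output. Then, for $t=T,\dots,1$:
\begin{enumerate}
\item close;
\item if $t\notin E$, mark the inputs of those compressors of slot $t$ whose
outputs are marked;
\item unmark all registers of age at least $t$.
\end{enumerate}
Finally, close once more. The network \emph{survives} $E$ if the source is now
marked.

\begin{lemma}\label{erasure}
Let a subspace $U$ and a network with $T=O(\log N)$ slots be described by
$O(\log N)$ bits. Let all widths be at least $m\geqslant N^{1/3}$. Suppose
that, for all seeds, the inputs of the compressors of each slot have joint
rank at most $\theta m/2$ given $U$. Let each slot be bad independently with
probability $\eps$, and let the network survive with probability at least
$1-p$. Then for some seeds
\[
\rho(w\,|\,U+\mathrm{output})\leqslant p|w|+O(\log N).
\]
\end{lemma}
\begin{proof}
Choose the seeds uniformly and independently of $E$. Let $U_t$ be spanned by
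$U$ and the registers marked after the closing at step $t$, and let $U_0$
correspond to the last closing. Let $\rho_t$ be the rank function in the
context $(z,s_1,\dots,s_T,E,t)$. We claim that
\[
\E\rho_t(U_t)\geqslant\E\rho_{t-1}(U_{t-1})-O(1).
\]

Fix everything except $s_t$ and the bit that tells whether $t\in E$. Let
$\rho'$ be the rank function in the context with these two items erased. It
differs from $\rho_t$ and $\rho_{t-1}$ by $O(1)$. The set of registers marked
after the closing at step $t$ does not depend on the erased items. Let $U'$ be
spanned by $U$ and the marked registers of age less than $t$. Let $a$ consist
of the inputs of the compressors of slot $t$ with marked outputs. Both $U'$
and $a$ are known from the reduced context. By Claim~\ref{rank},
$\rho'(a|U')\leqslant\theta m/2+O(\log N)\leqslant\theta m$. So
Lemma~\ref{compressor} gives
\[
\E_{s_t}\rho'(U_t)\geqslant(1-\eps)\rho'(U'+a)+\eps\rho'(U')-O(1).
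\]
We have $U_{t-1}=U'+a$ if $t\notin E$, and $U_{t-1}=U'$ otherwise. This proves
the claim.

Sum over $t$ and return to the context $z$. We get
$\E\rho(U_T)\geqslant\E\rho(U_0)-O(\log N)$. Here $U_T=U+\mathrm{output}$ is
contained in $U+w$, and $U_0=U+w$ if the network survives. In every case
$\rho(U_0)\geqslant\rho(U+w)-|w|-O(\log N)$.
\end{proof}

A \emph{box} with $p$ consecutive slots encodes a register into $p$ packets.
It feeds each packet, in its own slot, to a compressor whose first input is
zero. The box is \emph{broken} if at least $\beta p$ of its slots are bad. If
the output of an unbroken box is marked when decoding reaches its slots, its
input is marked at the closing that follows them.

By \eqref{eps}, if $T\leqslant6P$, then
\begin{equation}\label{tail}
\Pr\bigl[\,|E|\geqslant\beta^2P/6\,\bigr]\leqslant2^{6P}\eps^{\beta^2P/6}
\leqslant2^{-P}.
\end{equation}

\subsection{A condenser with logarithmic error}

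\begin{lemma}\label{fine}
Let $N^{1/2}\leqslant\delta\leqslant N/\log^3N$ and
$\rho(\Omega)\leqslant\delta$. Then $\rho$ has a condenser of length
$O(\delta\log N)$, error $O(\log N)$, size $O(N)$ and cost $O(\log N)$.
\end{lemma}
\begin{proof}
Choose powers of two $P\in[\log N,2\log N)$, $N'\in[N,2N)$ and
$m\in[4\delta/\theta,8\delta/\theta)$. Put $m_0=cN'/P$. Then $m\leqslant m_0/P$.
If $|x|\leqslant Pm$, select all rows of the identity matrix. Otherwise let the
source consist of all coordinate forms, and write it as $(w_0,w_1)$ with
$|w_0|=Pm$. The network is a tree followed by a chain.

\emph{The tree.} Pad $w_1$ with zeros to length $N'$ and encode it into $P$
packets of length $m_0$. They are the leaves $1,\dots,P$ of a complete binary
tree. The vertex of height $j\geqslant1$ above the leaves in
$(i2^j,(i+1)2^j]$ is a box with the slots in $((i+2)2^j,(i+3)2^j]$. It takes
the outputs of its two children, of total length $2m_0$, and has an output of
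length $m_0$. Its compressors have width $m_0/2^j\geqslant m$. Its slots come
after those of its children, and no slot exceeds $3P$. Level $j$ has size
$O(N/2^j)$ and depth $O(2^j)$. So the tree has size $O(N)$ and depth $O(P)$.

\emph{The chain.} Take variables $z_0,\dots,z_{2P}$, where $z_j$ has length
$\max(m_0/2^j,m)$. For $j\geqslant P$ this length is $m$. Initially $z_0$ is
the output of the root, $z_1,\dots,z_P$ are zero, and
$(z_{P+1},\dots,z_{2P})=w_0$. In round $t=1,\dots,2P+1$, which uses slot
$3P+t$, replace $z_j$ by $z_j+\Gamma_{s_{3P+t}}z_{j-1}$ for all $j\geqslant1$
with $j\equiv t\pmod2$. Each new value is a new register. The output is the
final value of $(z_{P+1},\dots,z_{2P})$. The chain has depth $O(P)$ and size
$O(Pm_0+P^2m)=O(N)$.

\emph{Survival.} Let $|E|<\beta^2P/6$. Suppose that a round updates $z_j$ and
that the values of $z_j,\dots,z_{2P}$ after it are marked. Then decoding
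marks the values of $z_{j+1},\dots,z_{2P}$ before the round, since they lie in
the span of the marked ones. If the slot is good, it also marks the earlier
values of $z_{j-1}$ and $z_j$. So we can continue with $j-1$ after a good slot
and with $j+1$ after a bad one. We start at $j=P+1$, and fewer than $P/6$
slots are bad. Hence $j$ stays below $2P$ and reaches $0$. The rounds are
invertible, so the next closing marks $w_0$ and the output of the root.

A leaf gets marked unless it lies below a broken box. For a broken box, the
interval $(i2^j,(i+3)2^j]$ contains its leaves, and $E$ has density at least
$\beta/3$ in it. From any finite family of intervals one can choose a
subfamily with the same union that covers no point more than twice. So at most
$6|E|/\beta<\beta P$ leaves are lost, and $w_1$ gets marked.

By \eqref{tail}, the network survives with probability at least $1-1/N$. All
ranks are at most $\delta+O(\log N)\leqslant\theta m/2$. So
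Lemma~\ref{erasure}, with $U=0$, gives seeds for which
$\rho(\Omega|\mathrm{output})=O(\log N)$.

The output has the form $G'w_0+G''w_1$. Here $G''$ is computed by the network
with $w_0=0$, and $G'$ is a product of $2P+1$ sparse involutions on $Pm$
coordinates. Hence the map $G\colon(w_0,w_1)\mapsto(G'w_0+G''w_1,w_1)$ and its
inverse both have size $O(N)$ and cost $O(P)$.
\end{proof}

\subsection{A condenser for linear rank}

\begin{lemma}\label{coarse}
Let $P\leqslant\sqrt{\log N}$ be a power of two and let
$\rho(\Omega)\leqslant\theta N/192$. Then $\rho$ has a condenser of length
$N/3$, error $O(2^{-P}N)$, size $O(N)$ and cost $O(P^2)$.
\end{lemma}
\begin{proof}
If $|x|\leqslant N/3$, select all rows of the identity matrix. Otherwise apply
the following recursive procedure to the coordinate forms, with $U=0$.

The procedure receives a subspace $U$ and a tuple $w$ of $l$ forms with
$\rho(w|U)\leqslant\theta l/64$. It transforms $w$ invertibly and selects at
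most $l/3$ entries. Its error is the rank of $w$ given $U$ and the selected
entries. If $l\leqslant2^{-P}N$, it selects nothing, and the error is at most
$2^{-P}N+O(\log N)$. Otherwise it takes a power of two $m\in(l/32,l/16]$,
writes $w=(a,w_1,w_2)$ with $|a|=m$ and $|w_1|=4m$, and does the following.

\begin{enumerate}
\item Replace $a$ by $a+\Gamma_s(w_1,w_2)$, and let $U_1$ be spanned by $U$
and the new $a$. We have $\rho(w|U)\leqslant\theta m/2$. By
Lemma~\ref{compressor} we can choose $s$ with
$\rho(w|U_1)\leqslant\eps\theta m/2+O(\log N)$. So every tuple of forms in the
span of $w$ used below has rank at most $\eps\theta m$ given $U_1$.

\item Apply the procedure to $U_1$ and $w_1$. This is allowed because
$\eps\theta m\leqslant\theta|w_1|/64$. Let $v$ be the entries selected there.
At least $2m$ entries of $w_1$ are not among them.

\item Pad $w_2$ to length $32m$ and encode it into $P$ packets. As long as
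some packet has rank above $\theta m/(2P)$ given $U_1$ and the packets already
set aside, set it aside. At most $2\eps P$ packets are set aside, and their
total length is at most $64c\eps m\leqslant m$. Now pass $w_2$ through a box
with $P$ slots and compressors of width $m/P$. Let $F$ consist of the packets
set aside and the output of the box, so that $|F|\leqslant2m$. Apply
Lemma~\ref{erasure} given $U_1$ and the packets set aside. By \eqref{tail},
some seeds give $\rho(w_2|U_1+F)=O(2^{-P}l+\log N)$.

\item Add $F$ to entries of $w_1$ outside $v$. Select $a$ and all the entries
of $w_1$, which makes $5m\leqslant l/3$ entries.
\end{enumerate}

Let $U_2$ be spanned by $U$ and the selected entries. It contains $U_1+v$.
Together with the original $w_1$ it also spans $F$. By Claim~\ref{rank},
\[
\rho(w|U_2)=\rho(w_1|U_2)+\rho(w_2|U_2+w_1)
\leqslant\rho(w_1|U_1+v)+O(2^{-P}l+\log N).
\]
The lengths decrease by a factor of at least $4$, so there are $O(P)$ levels,
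and the total error is $O(2^{-P}N+P\log N)=O(2^{-P}N)$. A level has size
$O(l)$ and cost $O(P)$. Every operation adds to some entries a linear function
of the others, so the same operations in reverse order compute the inverse.
\end{proof}

\section{Construction of the hash function}\label{splits}

\subsection{Splits and their composition}

\begin{definition}
A \emph{split} of a word $x$ over a word $y$ with \emph{error} $e$ is a linear
map whose value $(H,x')$ at $x$ satisfies
\[
K(H|y)\geqslant|H|-e,\qquad K(x|H,x',y)\leqslant e.
\]
We call $H$ the \emph{head} and $x'$ the \emph{remainder}. The split is
\emph{complete} if the remainder is empty.
\end{definition}

Suppose that $(H_1,x_1)$ is a split of $x$ over $y$, that $(H_2,x_2)$ is a
split of $x_1$ over $(y,H_1)$, and that all these words except $y$ have length
$O(N)$. By the chain rule, the \emph{composition} $(H_1H_2,x_2)$ is a split of
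$x$ over $y$. Its error is the sum of the two errors plus $O(\log N)$. Sizes
and costs add up, since the advice can be taken self-delimiting.

\begin{lemma}\label{refine}
Suppose that $x$ has a complete split over $y$ with head $H$ and error
$\delta$, where $|x|,|H|\leqslant N$. Then, with additional size $O(N)$, one
obtains a split with a head of length at most $|H|$ and the following
parameters.
\begin{enumerate}
\item[(a)] If $\delta\leqslant\theta N/400$ and $P\leqslant\sqrt{\log N}$ is a
power of two: remainder of length at most $2N/3$, error $O(2^{-P}N)$,
additional cost $O(P^2)$.
\item[(b)] If $N^{1/2}\leqslant\delta\leqslant N/(2\log^3N)$: remainder of
length $O(\delta\log N)$, error $O(\log N)$, additional cost $O(\log N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the function $r^*$ of the word $H$ with $y$ in the context, and the
function $r$ of the word $x$ with $(y,H)$ in the context. On the whole space
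both are at most $\delta+O(\log N)$. Apply Lemma~\ref{coarse} to both in case
(a), and Lemma~\ref{fine} with $2\delta$ in case (b). Let $e$ bound the errors.

The first condenser is a matrix $G$ whose selected rows span a space $U$. The
rows of $(G^{-1})^{\mathsf T}$ in the other positions span $U^\perp$. Divide
$(G^{-1})^{\mathsf T}H$ into the part $H'$ in these other positions and the
part $x_1$ in the selected ones. By \eqref{meaning},
$K(H'|y)\geqslant|H'|-e-O(\log N)$.

Let $x_2$ consist of the values on $x$ of the selected rows of the second
condenser. Then $K(x|H,x_2,y)\leqslant e+O(\log N)$. Since $H'$, $x_1$ and the
advice determine $H$, the pair $(H',x_1x_2)$ is the required split.
\end{proof}

\subsection{A split with linear error}

\begin{lemma}\label{rough}
Let $\eta>0$ be a constant, $x\in\F^N$, and let $y$ be any word. There are a
sparse invertible matrix $G$ and a number $j$, given by $O(1)$ bits of advice,
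such that the first $j$ bits of $Gx$ form a complete split of $x$ over $y$
with error $\eta N$. Consequently, for every $i\leqslant N$ the first $i$ bits
of $Gx$ have complexity at least $\min(i,K(x|y))-\eta N-O(\log N)$ given $y$.
\end{lemma}
\begin{proof}
Take an integer $R\geqslant\max(24,5/(\gamma\eta))$. Cut the coordinates into
$R$ blocks of length $b=2\lfloor N/2R\rfloor$, leaving $O(1)$ coordinates at
the end. Let $g_i$ be the value of $r$ on the first $i$ blocks, in the context
$(y,N)$. We use the steps from the proof of Lemma~\ref{compressor}, with a
shape of one part. As long as some step increases some $g_i$ by at least
$b/R^2$, perform it. A step changes only one $g_i$, so the process stops after
$O(R^4)$ steps. Let $G$ be their product.

Put $d_i=(g_i-g_{i-1})/b$ and $\mu_i=\min(d_i,1-d_i)$. Up to $o(1)$, each
$d_i$ lies in $[0,1]$. Since the process has stopped, Lemma~\ref{polar} gives
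$d_i+R^{-2}\geqslant(d_i+d_{i+1})/2+\gamma\mu_i-o(1)$. Therefore
\[
d_i-d_{i+1}\geqslant2\gamma\mu_i-3R^{-2}\qquad(1\leqslant i<R).
\]
Summing gives $\sum_{i\leqslant R}\mu_i\leqslant2/\gamma$, and also
$d_{i'}\leqslant d_i+4/R$ for $i'>i$.

Cut just before the first block with $d_i<1/2$, or after block $R$ if there is
none. Before the cut $1-d_i=\mu_i$. After the cut $d_i\leqslant2/3$, so
$d_i\leqslant2\mu_i+o(1)$. Thus both inequalities in the definition of a split
hold with error $4b/\gamma+o(N)\leqslant\eta N$. For the last assertion, use
the first of these inequalities if $i\leqslant j$ and the second if
$i\geqslant j$.
\end{proof}

\subsection{The selection network}

\begin{lemma}\label{selection}
Every $x\in\F^N$ has, over every $y$, a complete split with a head of length
at most $N$, error $O(N^{3/4})$, size $O(N\log N)$ and cost $O(\log N)$.
\end{lemma}
\begin{proof}
Put $k=\min(N,K(x|y))$ and use the context $(y,N)$. We change the basis of
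$\Omega$ in $O(\log N)$ rounds. Each round is a sparse invertible matrix given
by $O(1)$ bits. Let $V_j$ be spanned by the first $j$ forms of the current
basis, with $V_j=0$ for $j\leqslant0$ and $V_j=\Omega$ for $j\geqslant N$. Put
\[
\lambda(u)=r(\Omega|V_{k+u}),\qquad\lambda^*(u)=r^*(\Omega|V_{k-u}^\perp),
\qquad\Delta(u)=\lambda(u)+\lambda^*(u).
\]
These quantities are at least $-O(\log N)$, and they vanish for $u\geqslant N$.

Put $\kappa=\theta/5$ and $\Psi_t=8\kappa N^3/2^t$. Let $\U_t$ be the set of
numbers $u=2^i$ with $i\equiv t\pmod2$ and $\kappa u^3\geqslant\Psi_t$. After
$t$ rounds we maintain
\begin{equation}\label{invariant}
\sum_{u\in\U_t}u^2\Delta(u)\leqslant\Psi_t.
\end{equation}
For $t=0$ the sum is zero. We stop as soon as $\Psi_t<N^{9/4}$.

Let $u_0=\min\U_t$. Then $\kappa u_0^3<64\Psi_t$. The set $\U_{t+1}$ consists
of the numbers $2u$ for $u\in\U_t$, and possibly $u_0/2$. The negative terms
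in \eqref{invariant} contribute $O(N^2\log N)=o(\Psi_t)$ in absolute value, so
\begin{equation}\label{light}
\lambda(u),\ \lambda^*(u)\leqslant2\Psi_t/u^2\leqslant2\kappa u
\qquad(u\in\U_t).
\end{equation}
The next round acts separately on the following disjoint intervals of
positions, intersected with $[1,N]$. Primes denote the new values of
$\lambda$, $\lambda^*$ and $\Delta$. One seed $s$ is used throughout.

\emph{The intervals $(k+u,k+4u]$ for $u\in\U_t$.} If $k+2u\geqslant N$, do
nothing. Otherwise let $a$ be the first $u$ forms of the interval and $a'$ the
rest, and replace $a$ by $a+\Gamma_sa'$. By \eqref{light},
Lemma~\ref{compressor} applies to $r$ with $U=V_{k+u}$. In both cases
\[
\E_s\lambda'(2u)\leqslant\lambda(4u)+\eps\lambda(u)+O(\log N).
\]

\emph{The intervals $(k-4u,k-u]$ for $u\in\U_t$.} The space $V_j^\perp$ is
spanned by the vectors of the dual basis in positions above $j$. Perform the
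mirror image of the previous operation on the dual basis, with $a$ in the last
$u$ positions. On the basis itself this adds $\Gamma_s^{\mathsf T}$ times the
last $u$ forms of the interval to the others. Lemma~\ref{compressor} for $r^*$
gives the same inequality for $\lambda^*$.

\emph{The interval $(k-u_0,k+u_0]$.} Apply Lemma~\ref{rough} with
$\eta=\kappa/1024$ to the bits in this interval, over $y$ and the preceding
bits. By the chain rule, for $j$ in the interval the new value of $r(V_j)$ is
at least
\[
\min\bigl(j-\lambda^*(u_0),\,k-\lambda(u_0)\bigr)-2\eta u_0-O(\log N).
\]
By \eqref{light}, $\lambda(u_0)$ and $\lambda^*(u_0)$ are below $u_0/2$. Take
$j=k\pm u_0/2$; if such a $j$ is outside $[1,N]$, the corresponding term of
$\Delta'(u_0/2)$ vanishes. We obtain
\[
\Delta'(u_0/2)\leqslant\Delta(u_0)+4\eta u_0+O(\log N).
\]

Add these inequalities with weights $(2u)^2$ and $(u_0/2)^2$. The error terms
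are needed only for arguments $O(N)$. For some $s$, the left side of
\eqref{invariant} for $t+1$ is at most
\[
(\tfrac14+4\eps)\Psi_t+\eta u_0^3+O(N^2\log N)
\leqslant\bigl(\tfrac38+\tfrac1{16}+o(1)\bigr)\Psi_t\leqslant\Psi_{t+1}.
\]

When we stop, $u_0=O(N^{3/4})$. By \eqref{light} and \eqref{meaning}, the
first $k$ bits form a complete split with error $O(u_0)$.
\end{proof}

\section{Muchnik's theorem}\label{muchnik}

\subsection{Proof of the theorem with linear hash functions}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $n$ is large. We build a complete split of $A$ over $B$
with error $O(\log n)$, size $O(n)$ and cost $O(\log n)$.

\emph{Stage 1.} Take a power of two $P\in[5\log\log n,10\log\log n)$. For a
word of length $N\in[n/\log^4n,\,n]$, Lemma~\ref{rough} with $\eta=\theta/400$
and Lemma~\ref{refine}(a) give a split with a remainder of length at most
$2N/3$, error $O(2^{-P}N)$, size $O(N)$ and cost $O(P^2)$. Apply this to $A$,
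then to the remainder, and so on, composing the splits. After $O(\log\log n)$
repetitions the remainder is shorter than $n/\log^4n$, and we discard it. We
obtain a complete split of $A$ with a head of length at most $3n$, error
$O(n/\log^4n)$, size $O(n)$ and cost $O(P^3)=o(\log n)$.

\emph{Stage 2.} Apply Lemma~\ref{refine}(b) with $N=3n$. We obtain a split of
$A$ with a remainder of length $O(n/\log^3n)$, error $O(\log n)$, size $O(n)$
and cost $O(\log n)$.

\emph{Stage 3.} Every word of length $N\geqslant2$ has, over any condition, a
complete split with a head of length at most $2N$, error $O(\log N)$, size
$O(N\log N)$ and cost $O(\log N)$. For bounded $N$ take the empty head. For
large $N$, Lemma~\ref{selection} and Lemma~\ref{refine}(b) give a split with a
remainder of length at most $N^{4/5}$, error $O(\log N)$, size $O(N\log N)$
and cost $O(\log N)$. Compose it with a complete split of the remainder,
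obtained recursively. The logarithms of the successive lengths decrease
geometrically, so the bounds follow. Applying this to the remainder from
Stage~2 takes size $o(n)$ and completes the split of $A$.

The head $H$ satisfies $C(A|B,H)=O(\log n)$. It is computed from $A$ and
$O(\log n)$ bits of advice, so
\[
|H|\leqslant K(H|B)+O(\log n)\leqslant C(A|B)+O(\log n)\leqslant k+O(\log n).
\]
Truncate $H$, or pad it with zeros, to length $k$. This loses $O(\log n)$
bits. The list $\LL(n,k)$ consists of the resulting circuits for all advice
strings of length $O(\log n)$ that describe a circuit within the bounds on
size and depth.
\end{proof}

\subsection{Muchnik's theorem with constant advice for the decoder}

We now use greedy on-line matching, as in~\cite{mrs,bmvz,teutsch}. For $m>n$,
let $\LL(n,m)$ consist of the map that pads with zeros.

\begin{lemma}\label{image}
There is a constant $c_0$ such that for all $n\geqslant2$, all $m$ and every
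$S\subseteq\F^n$, some $f\in\LL(n,m)$ satisfies
$|f(S)|\geqslant\min(|S|,2^m)/n^{c_0}$.
\end{lemma}
\begin{proof}
We may assume $m\leqslant n$ and $S\ne\varnothing$. Put
$j=\lfloor\log\min(|S|,2^m)\rfloor-c_1$ for a large constant $c_1$. The case
$j<0$ is trivial. Otherwise let $B$ be a list of $2^j$ elements of $S$. One of
them, $A$, has $j\leqslant C(A|B)\leqslant m$. Take $f$ from
Theorem~\ref{main}. Given $B$, we describe $A$ by $f$, the index of $f(A)$
among the values of $f$ on the list, and $O(\log n)$ further bits. Hence
$j\leqslant\log|f(S)|+O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constant}]
Put $m=k+2$ and $\mu=n^{-c_0-c_2}/4$, where $c_2$ is a large constant.
By~\cite{aghp}, one can construct in time $\poly(m,1/\mu)$ a multiset
$V\subseteq\F^m$ on which every nontrivial character has mean at most $\mu$ in
absolute value. Let $Y\subseteq\F^m$ have density at least $\mu$. By
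Parseval's identity, the sum of independent uniform elements of $Y$ and $V$
has collision probability at most $2^{-m}(1+\mu^2/\mu)$. So
$|Y+V|\geqslant2^{m-1}$.

Call the words $f(x)+v$, for $f\in\LL(n,m)$ and $v\in V$, the
\emph{neighbours} of $x\in\F^n$. By Lemma~\ref{image}, any set of at least
$2^k/n^{c_2}$ words of length $n$ has at least $2^{k+1}$ neighbours.

Given $B$ and $k$, enumerate the words $x$ of all lengths at least $2$ with
$C(x|B)\leqslant k$. Assign to each its first unused neighbour, and reject it
if there is none. Fewer than $2^{k+1}$ neighbours are ever used, and all
neighbours of rejected words are used. So fewer than $2^k/n^{c_2}$ words of
length $n$ are rejected. They can be enumerated. Hence, for $n\geqslant k$,
each of them has complexity at most $k-c_2\log n+O(\log n+\log c_2)$ given
$B$. This is less than $k$ if $c_2$ is large.

Thus $A$ is assigned a neighbour $f(A)+v$. Its length determines $k$, so
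together with $B$ it determines $A$. Delete the last two output bits, which
adds $O(1)$ to the advice of the decoder.
\end{proof}

\subsection{Optimality of the size and depth}

\begin{claim}
Let $k=\lfloor\sqrt n\rfloor$. Suppose that a list of $\poly(n)$ Boolean
circuits with fan-in two and $k$ outputs is computable from $n$ and has the
decoding property of Theorem~\ref{main}. Then one of them has $\Omega(n)$
gates and depth $\Omega(\log n)$.
\end{claim}
\begin{proof}
Suppose that each circuit depends on at most $n/4$ inputs. Choose a random set
$I$ of $k-c_1$ positions, where $c_1$ is a large constant. A given circuit
depends on more than half of $I$ with probability $e^{-\Omega(k)}$. So for
some $I$ none does. Let $B$ be the characteristic vector of $I$, and choose
$A$ supported on $I$ with $|I|\leqslant C(A|B)\leqslant k$. Every $f$ in the
list has $C(f(A)|B)\leqslant|I|/2+O(\log n)$. Hence
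$C(A|B,f(A))\geqslant|I|/2-O(\log n)$, a contradiction.

So some circuit depends on more than $n/4$ inputs. It has at least $(n/4-k)/2$
gates and depth at least $\log(n/4k)$.
\end{proof}

\subsection{Questions for further study}

Our lists have polynomial size, but the degree of the polynomial is very
large. The lower bound of~\cite{bmvz} only forces size $\Omega(n)$, for some
$k$, in Theorem~\ref{constant}. The circuits are printed in polynomial time,
independently of $A$; it is their evaluation that takes $O(n)$ operations.

We have shown that \emph{some} function in the list is good, not that most
are. So we do not obtain an optimal explicit extractor. Nor do we obtain an
efficient form of Muchnik's theorem for polynomially many conditions with
logarithmic precision. The decoder is not resource-bounded, and we do not know
whether the Arthur--Merlin decoding of~\cite{musatov} is possible with our
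hash functions.

\end{document}
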